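# A short proof of the Bochi–Morris formula for the lower spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi and Morris characterised the compact sets of invertible matrices at which the lower spectral radius is continuous. We give a short proof that uses only linear algebra and compactness. Both halves of the theorem come from asking whether one minor can vanish on products of nearby matrices. The proof does not use invertibility, so it extends the theorem to all compact sets of real $d\times d$ matrices.

## 1. Introduction

### The theorem

Norms are Euclidean, and $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. Thus $\|\wedge^pP\|=\sigma_1(P)\cdots\sigma_p(P)$, with $\wedge^0P=1$. For a nonempty bounded set $\mathsf B\subset M_d(\mathbb R)$, let $\mathsf B^n$ be the set of products of $n$ elements of $\mathsf B$, and put
$$
r_p(\mathsf B)=\lim_{n\to\infty}\ \inf_{P\in\mathsf B^n}\|\wedge^pP\|^{1/n}.
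$$
Then $r_1(\mathsf B)$ is the *lower spectral radius* $\check\varrho(\mathsf B)$, and $r_p(\mathsf B)=\check\varrho(\wedge^p\mathsf B)$.

By submultiplicativity, the limit exists and equals the infimum over $n$. Hence $r_p$ is upper semicontinuous on the space of nonempty compact sets with the Hausdorff metric $d_H$. The limit does not depend on the matrix norm. Also $r_p\le r_1^p$, and enlarging a set cannot increase $r_p$.

We use the multicone definition of domination from [BM, Definition 1.1(b)].

**Definition.** Let $\mathsf A\subset M_d(\mathbb R)$ be nonempty and compact, and let $1\le p<d$. A *$p$-multicone* for $\mathsf A$ is a relatively closed set $C\subset\mathbb R^d\setminus\{0\}$, invariant under multiplication by nonzero scalars, such that:

1. $AC\subset\operatorname{int}C$ for every $A\in\mathsf A$;
2. $C\cup\{0\}$ contains a subspace $E$ of dimension $p$;
3. $C$ is disjoint from a subspace $F$ of dimension $d-p$.

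The set $\mathsf A$ is *$p$-dominated* if it has a $p$-multicone. By convention every set is $d$-dominated. Let $\ell(\mathsf A)$ be the least $p$ for which $\mathsf A$ is $p$-dominated.

**Theorem.** *Let $\mathsf A\subset M_d(\mathbb R)$ be nonempty and compact, and let $\ell=\ell(\mathsf A)$. Then*
$$
\liminf_{\mathsf B\to\mathsf A}\check\varrho(\mathsf B)=\check\varrho(\wedge^\ell\mathsf A)^{1/\ell}.
$$
*Consequently, $\check\varrho$ is continuous at $\mathsf A$ if and only if $\check\varrho(\mathsf A)=\check\varrho(\wedge^\ell\mathsf A)^{1/\ell}$.*

If $\mathsf A\subset GL_d(\mathbb R)$, then all nearby compact sets also lie in $GL_d(\mathbb R)$. In that case the statement is exactly the main theorem of Bochi and Morris [BM, Theorem 3 and Corollary 1.1].

### Previous work

The only earlier proof of the full theorem that I know is the original one.

- Its lower bound [BM, §2] constructs an adapted contracting metric on the multicone. It then obtains a "lower Barabanov function" from the Leray–Schauder fixed point theorem.
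- Its upper bound [BM, §§3, 5] starts with a chain of quantitative accessibility lemmas, which rest on a lemma of Avila, Bochi and Damanik. It then proves a contraction estimate for a two-parameter area functional, using two lemmas from [B].
- It passes between two definitions of domination by a theorem of Bochi and Gourmelon [BG].

Sufficient conditions for continuity were also proved by Jungers [J] for nested invariant cones, by Breuillard and Sert [BS] for the joint spectrum under domination, and by Mohammadpour [Mo] for cocycles with an invariant cone field. Morris [M] studied pairs of $2\times2$ matrices in which one matrix has rank one.

### What is new

The proof has three steps, all proved in full in §§2–4.

1. Domination is equivalent to the nonvanishing of a single minor on all products of nearby matrices. This qualitative fact replaces all the accessibility estimates.
2. A minor of a product is affine in each column of each factor, and an affine function with no nearby zero has small relative slope. This replaces the adapted metric, the Barabanov function and the fixed point theorem. It also reproves the Lipschitz theorem [BM, Theorem 2].
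3. When the minors can vanish, one minimisation over a compact subset of $\mathbb R^{d+1}$ gives the upper bound. This replaces the area functional and its contraction estimate.

The extension to singular matrices is also new, as far as I know. Bochi and Morris ask for it in [BM, §7.1]. Their separate results on two-dimensional tuples are not treated here.

Two ideas are kept from the original proof. One is to enlarge $\mathsf A$ to a full neighbourhood. The other is the cancellation in a product $PRP$, which goes back to Bochi and Viana [BV]; see also [B, Lemma 3.7]. Building a strictly invariant set from perturbed orbits, as in Lemma 1(b), is a familiar device from Conley's theory of attractors [C].

For invertible matrices, domination can equivalently be defined by a singular value gap [BG]. The proof of the Theorem never uses this equivalence. The appendix proves it anyway, so that the paper is self-contained under either definition.

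## 2. Domination and minors

Write
$$
\mathsf A_\varepsilon=\{B:\ \|B-A\|<\varepsilon\text{ for some }A\in\mathsf A\},\qquad S_\varepsilon=\bigcup_{n\ge1}\mathsf A_\varepsilon^{\,n}.
$$
The letter $X$ always denotes a $d\times p$ matrix, and $Y$ a $p\times d$ matrix.

**Lemma 1.** *Let $1\le p<d$.*

*(a) If $\mathsf A$ is $p$-dominated, there are $\varepsilon>0$ and nonempty bounded open sets $\mathcal X,\mathcal Y$ of matrices such that $\det(YPX)\ne0$ for all $X\in\mathcal X$, $Y\in\mathcal Y$ and $P\in S_\varepsilon$.*

*(b) If there are $\varepsilon>0$, $X$ and $Y$ such that $\det(YPX)\ne0$ for all $P\in S_\varepsilon$, then $\mathsf A$ is $p$-dominated.*

*Proof.* (a) Let $C,E,F$ be as in the definition. The unit vectors of $C$ form a compact set, so for small $\varepsilon$ we have $BC\subset C$ for all $B\in\mathsf A_\varepsilon$. Again by compactness, the conditions
$$
X(\mathbb R^p\setminus\{0\})\subset\operatorname{int}C,\qquad \ker Y\cap C=\varnothing
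$$
are open. They hold when $X$ has image $AE$, for some $A\in\mathsf A$, and $Y$ has kernel $F$. Under these conditions, $P\in S_\varepsilon$ and $z\ne0$ give $PXz\in C$, and hence $YPXz\ne0$.

(b) Let
$$
O=\{PXz:\ P\in S_\varepsilon,\ z\ne0\}.
$$
By hypothesis $O$ is disjoint from $\ker Y$, and in particular $0\notin O$. For $u\neq0$, the set $\{B'u:\|B'-B\|<\eta\}$ is the open ball of radius $\eta\|u\|$ about $Bu$. Varying the leftmost factor of $P$ therefore shows that $O$ is open.

Let $C$ be the closure of $O$ in $\mathbb R^d\setminus\{0\}$. It is invariant under nonzero scalars. Given $A\in\mathsf A$ and $u\in C$, choose $w\in O$ so close to $u$ that $\|Au-Aw\|<\varepsilon\|w\|$. Then $Au=Bw$ for some $B$ with $\|B-A\|<\varepsilon$, so $Au\in O$. Thus
$$
AC\subset O\subset\operatorname{int}C .
$$
Finally, fix $A\in\mathsf A$. Since $YAX$ is invertible, $AX$ and $YA$ have rank $p$. The image of $AX$ lies in $C\cup\{0\}$. The kernel of $YA$ misses $C$, because $AC\subset O$. So $C$ is a $p$-multicone. ∎

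## 3. A minor that never vanishes gives continuity

**Proposition 2.** *If $\mathsf A$ is $p$-dominated, then $r_p$ is Lipschitz on a neighbourhood of $\mathsf A$.*

*Proof.* For $p=d$ this is clear, since $r_d(\mathsf B)=\min_{B\in\mathsf B}|\det B|$. For $p<d$, apply Lemma 1(a), and call the radius it provides $4\varepsilon$. For $X\in\mathcal X$ and $Y\in\mathcal Y$ put
$$
f(B_1,\dots,B_n)=\det(YB_1\cdots B_nX).
$$
Suppose that all $B_j$ lie in $\mathsf A_{3\varepsilon}$, and that $H$ has rank one and norm one. The function $g(t)=f(B_1,\dots,B_i+tH,\dots,B_n)$ is affine, because the determinant is affine in directions of rank at most one. It has no zero in $[-\varepsilon,\varepsilon]$, so its slope has absolute value at most $|g(0)|/\varepsilon$. Hence
$$
|g(t)|\le(1+|t|/\varepsilon)\,|g(0)|\qquad(t\in\mathbb R).\tag{1}
$$

Let $\mathsf B,\mathsf B'$ be compact sets at distance less than $\varepsilon$ from $\mathsf A$, and put $\delta=d_H(\mathsf B,\mathsf B')<2\varepsilon$. Given $P=B_1\cdots B_n\in\mathsf B^n$, choose $B_i'\in\mathsf B'$ with $\|B_i'-B_i\|\le\delta$, and let $P'=B_1'\cdots B_n'$.

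Change each $B_i$ into $B_i'$ one column at a time. Each of these $dn$ steps adds a matrix of rank at most one and norm at most $\delta$. The $i$th factor stays within $\delta$ of $B_i$, so it stays in $\mathsf A_{3\varepsilon}$. By (1),
$$
|\det(YP'X)|\le(1+\delta/\varepsilon)^{dn}\,|\det(YPX)|.\tag{2}
$$

For a linear operator $T$ on $\wedge^p\mathbb R^d$, define the seminorm
$$
N(T)=\sup_{X\in\mathcal X,\ Y\in\mathcal Y}\big|(\wedge^pY)\,T\,(\wedge^pX)\big|.
$$
If $N(T)=0$, the polynomial in $(X,Y)$ on the right vanishes on an open set, and so vanishes identically. Taking coordinate inclusions for $X$ and coordinate projections for $Y$ gives $T=0$. So $N$ is a norm, and we may use it to compute $r_p$.

By (2), $N(\wedge^pP')\le(1+\delta/\varepsilon)^{dn}N(\wedge^pP)$. Taking infima and $n$th roots, we get
$$
r_p(\mathsf B')\le(1+\delta/\varepsilon)^d\,r_p(\mathsf B).
$$
The same holds with $\mathsf B$ and $\mathsf B'$ exchanged, and $r_p$ is bounded near $\mathsf A$. The proposition follows. ∎

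## 4. Minors that can vanish give the upper bound

**Proposition 3.** *Let $\ell=\ell(\mathsf A)$. Then $r_1(\mathsf A_\varepsilon)^\ell=r_\ell(\mathsf A_\varepsilon)$ for every $\varepsilon>0$.*

*Proof.* Let $K$ be the set of vectors $x=(x_0,\dots,x_d)$ of the form
$$
x_k=\lim_{i\to\infty}\|\wedge^kP_i\|^{1/n_i}\quad(0\le k\le d),\qquad P_i\in\mathsf A_\varepsilon^{\,n_i},\quad n_i\to\infty.\tag{3}
$$
It is compact, being the limit set of a uniformly bounded sequence of sets. Every $x\in K$ has $x_0=1$ and $x_1\ge r_1(\mathsf A_\varepsilon)$, and some $x\in K$ has $x_\ell=r_\ell(\mathsf A_\varepsilon)$.

Among the points of $K$ with $x_\ell\le r_\ell(\mathsf A_\varepsilon)$, choose $x$ to minimise $x_0+\dots+x_d$. We claim that
$$
x_p^2\le x_{p-1}x_{p+1}\quad\text{whenever $\mathsf A$ is not $p$-dominated.}\tag{4}
$$

Fix such a $p$, and take $P_i$ as in (3). Write singular value decompositions $P_i=U_iD_iV_i$, where $D_i=\operatorname{diag}(\sigma_1(P_i),\dots,\sigma_d(P_i))$. Passing to a subsequence, assume that the orthogonal factors converge: $U_i\to U$ and $V_i\to V$.

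Apply Lemma 1(b) to the first $p$ columns of $U$ and the first $p$ rows of $V$. Since $\mathsf A$ is not $p$-dominated, there are $m\geq1$ and $R\in\mathsf A_\varepsilon^{\,m}$ such that the leading $p\times p$ minor of $W=VRU$ is zero. Put
$$
R_i=(V_i^{-1}V)\,R\,(UU_i^{-1}).
$$
The two outer matrices tend to the identity, and $\mathsf A_\varepsilon$ is open. Absorbing them into the first and last factors of $R$ shows that $R_i\in\mathsf A_\varepsilon^{\,m}$ for large $i$. Therefore
$$
Q_i:=P_iR_iP_i=U_i\,(D_iWD_i)\,V_i\ \in\ \mathsf A_\varepsilon^{\,2n_i+m}.
$$

The entries of $\wedge^p(D_iWD_i)$ are the numbers $\sigma_I\,w_{IJ}\,\sigma_J$. Here $I,J$ are $p$-element sets of indices, $w_{IJ}$ is the corresponding minor of $W$, and $\sigma_I=\prod_{j\in I}\sigma_j(P_i)$. The entry with $I=J=\{1,\dots,p\}$ is zero. For every other entry,
$$
\sigma_I\sigma_J\le(\sigma_1\cdots\sigma_p)(\sigma_1\cdots\sigma_{p-1}\sigma_{p+1})=\|\wedge^{p-1}P_i\|\,\|\wedge^{p+1}P_i\|.
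$$
This and submultiplicativity give a constant $c$, independent of $i$, such that
$$
\|\wedge^pQ_i\|\le c\,\|\wedge^{p-1}P_i\|\,\|\wedge^{p+1}P_i\|,\qquad
\|\wedge^kQ_i\|\le c\,\|\wedge^kP_i\|^2\quad(0\le k\le d).
$$
Take $(2n_i+m)$th roots. A subsequence of the $Q_i$ yields a point $y\in K$ with $y_p^2\le x_{p-1}x_{p+1}$ and $y_k\le x_k$ for all $k$. Minimality forces $y=x$, which proves (4).

In particular, (4) holds for all $1\le p<\ell$. If $x_1>0$, it follows inductively that $x_1,\dots,x_\ell$ are positive and
$$
x_1=\frac{x_1}{x_0}\le\frac{x_2}{x_1}\le\dots\le\frac{x_\ell}{x_{\ell-1}}.
$$
Multiplying these ratios gives $x_1^\ell\le x_\ell$, which is also true if $x_1=0$. Hence
$$
r_1(\mathsf A_\varepsilon)^\ell\le x_1^\ell\le x_\ell\le r_\ell(\mathsf A_\varepsilon).
$$
The reverse inequality holds for every set. ∎

**Proof of the Theorem.** Since $r_1\ge r_\ell^{1/\ell}$, Proposition 2 gives
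$$
\liminf_{\mathsf B\to\mathsf A}r_1(\mathsf B)\ge r_\ell(\mathsf A)^{1/\ell}.
$$
The compact sets $\overline{\mathsf A_\varepsilon}$ tend to $\mathsf A$ as $\varepsilon\to0$. By Proposition 3,
$$
r_1\big(\overline{\mathsf A_\varepsilon}\big)\le r_1(\mathsf A_\varepsilon)=r_\ell(\mathsf A_\varepsilon)^{1/\ell}\le r_\ell(\mathsf A)^{1/\ell}.
$$
This proves the formula. The continuity criterion follows because $r_1$ is upper semicontinuous. ∎

## Appendix. The singular value definition

Nothing above depends on this appendix. It reproves the equivalence that [BM] quotes from [BG, Theorem B]. Fix $1\le p<d$. For invertible $P$ put
$$
\gamma(P)=\frac{\sigma_{p+1}(P)}{\sigma_p(P)}=\frac{\|\wedge^{p-1}P\|\,\|\wedge^{p+1}P\|}{\|\wedge^pP\|^2}.\tag{5}
$$

**Proposition 4** (Bochi–Gourmelon). *A nonempty compact set $\mathsf A\subset GL_d(\mathbb R)$ has a $p$-multicone if and only if there are $c\ge1$ and $\tau\in(0,1)$ such that $\gamma\le c\tau^n$ on $\mathsf A^n$ for all $n$.*

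*A multicone gives a gap.* Let $C,E,F$ be as in the definition, and choose $M$ with $\|A^{\pm1}\|\le M$ on $\mathsf A$. By compactness there is $\eta>0$ such that, for all $u\in C$ and $A\in\mathsf A$:

- $\operatorname{dist}(u,F)\ge\eta\|u\|$;
- $C$ contains the closed ball of radius $\eta\|Au\|$ about $Au$.

Let $P=A_n\cdots A_1\in\mathsf A^n$. As in [B, BM], the min–max principle gives unit vectors $v\in E$ and $w\in P^{-1}F$ with $\|Pv\|\le\sigma_p(P)$ and $\|Pw\|\ge\sigma_{p+1}(P)$. Put $w_i=A_i\cdots A_1w$. Starting from $u_0^\pm=v$, define vectors of $C$ by
$$
u_i^\pm=A_iu_{i-1}^\pm\ \pm\ \eta\,\|A_iu_{i-1}^\pm\|\,\frac{w_i}{\|w_i\|}.
$$
Then $u_i^+-u_i^-=t_iw_i$, where $t_1\ge2\eta M^{-2}$. The triangle inequality gives $t_i\ge(1+\eta)t_{i-1}$. Since $u_n^\pm\in Pv+F$, we also have $\eta\|u_n^\pm\|\le\|Pv\|$. Therefore
$$
2\eta M^{-2}(1+\eta)^{n-1}\sigma_{p+1}(P)\le\|u_n^+-u_n^-\|\le2\eta^{-1}\sigma_p(P),
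$$
which is the required gap.

*A gap gives a multicone.* We first show that the gap persists on some $\mathsf A_\varepsilon$. The estimate is in the spirit of the avalanche principle [GS].

Choose $\varepsilon_0>0$ and $M\ge1$ so that every $B\in\mathsf A_{\varepsilon_0}$ is invertible, with $\|(\wedge^pB)^{\pm1}\|\le M$. Write $h(P)=\log\|\wedge^pP\|$. For invertible $Z$ and $B,B'\in\mathsf A_{\varepsilon_0}$ we claim that
$$
|h(BZB')-h(BZ)-h(ZB')+h(Z)|\le3M^4\gamma(Z).\tag{6}
$$
Indeed, $T=\wedge^pZ/\|\wedge^pZ\|$ is within $\gamma(Z)$ of a matrix $\xi\zeta^{\mathsf T}$, where $\xi,\zeta$ are unit vectors. Suppose $L$, $L'$ and their inverses have norm at most $M$. Then $\|LTL'\|$ and $\|L\xi\|\,\|L'^{\mathsf T}\zeta\|$ are both at least $M^{-2}$, and they differ by at most $M^2\gamma(Z)$. So their logarithms differ by at most $M^4\gamma(Z)$. Applying this with $(L,L')$ equal to $(\wedge^pB,\wedge^pB')$, $(\wedge^pB,I)$ and $(I,\wedge^pB')$ gives (6).

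Fix $\theta\in(\tau,1)$, put $\kappa=\exp(-3M^4c/(1-\theta)^2)$, and choose $m\ge1$ with $c\tau^m<\kappa^2\theta^m$. By compactness and continuity there is $\varepsilon\in(0,\varepsilon_0]$ such that $\gamma\le\kappa^2\theta^m$ on $\mathsf A_\varepsilon^{\,m}$, and such that
$$
\gamma\le c\,\theta^n\quad\text{on }\mathsf A_\varepsilon^{\,n}\tag{7}
$$
for $0\le n\le m$. Here the empty product is $I$.

We prove (7) for $n>m$ by induction. Write a product of length $n$ as $PQ$, with $P=B_m\cdots B_1$ and $Q=B_1'\cdots B_{n-m}'$. For $0\le i<m$ and $0\le j<n-m$, apply (6) with
$$
Z=B_i\cdots B_1B_1'\cdots B_j',\qquad B=B_{i+1},\qquad B'=B_{j+1}'.
$$
By the inductive hypothesis, $\gamma(Z)\le c\theta^{i+j}$. The sum over $i,j$ telescopes and gives
$$
h(PQ)-h(P)-h(Q)\ge\log\kappa.
$$
By (5) and submultiplicativity, $\gamma(PQ)\le\kappa^{-2}\gamma(P)\gamma(Q)\le c\theta^n$. So (7) holds for all $n$.

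For this $\varepsilon$, consider the set $K$ in (3). Every $x\in K$ has $x_p\ge M^{-1}>0$. By (5) and (7), it also satisfies $x_{p-1}x_{p+1}\le\theta x_p^2<x_p^2$. By (4), $\mathsf A$ must be $p$-dominated. ∎

**Remark.** For singular matrices the two definitions differ, and the multicone definition is the one that gives the correct formula. Consider the example
$$
\mathsf A=\{\operatorname{diag}(2,0,1),\ \operatorname{diag}(0,2,1)\}
$$
of [BM, §7.1]. It has an exponential gap at $p=1$, and $\check\varrho(\mathsf A)=1$. A $1$-multicone would contain $e_1$, the attracting direction of the first matrix. This is impossible, because the second matrix kills $e_1$. So $\ell(\mathsf A)\geq2$. The product of the two matrices has rank one, and the Theorem gives $\liminf_{\mathsf B\to\mathsf A}\check\varrho(\mathsf B)=0$.
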